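# Absence of a Threshold and Exact Exponents at the Second-Order Transition of Aperiodic Potts Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional $q$-state Potts model with layered Paper-Folding or Three-Folding couplings. For every $q\ge2$ and every coupling ratio $r\neq1$, we prove that the disordered phase ends with a diverging correlation length and that its susceptibility is infinite at the self-dual point. At strong modulation and $q>2$, the exponents are derived from a renormalization group whose expansion parameter flows to zero. The two sequences belong to different universality classes, both with an infinite anisotropy exponent. For the eight-state Three-Folding model, $\nu=0.8033$ and $\beta=0.1743$. The values $\beta/\nu\simeq1/2$ and $\gamma/\nu\simeq1$ measured in simulations are shown to be effects of this anisotropy.

## 1 Introduction

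The transition of the pure square-lattice Potts model is of first order for $q>4$. The correlation length and susceptibility of the disordered phase stay finite up to the transition point [1]. Imry and Wortis argued that quenched randomness rounds such transitions [2], and Aizenman and Wehr proved this in two dimensions for arbitrarily weak disorder [3]. Their proof relies on the independence of the couplings and does not apply to a deterministic modulation.

For aperiodic couplings, the usual guide is Luck's heuristic criterion, based on the wandering exponent $\omega$ [4]. The Paper-Folding (PF) and Three-Folding (TF) sequences have $\omega=0$. They are marginal in the Ising model, where $\nu=1$ and the anisotropy exponent $z$ varies continuously [5].

Chatelain, Berche and Berche simulated the eight-state model with these sequences and found a second-order transition [6,7]. They obtained $\beta/\nu\simeq0.5$ and $\gamma/\nu\simeq1$ in both cases, proposed a common fixed point with $\nu\simeq1$ and $\alpha\simeq0$, and left open the possibility of anisotropic scaling. Girardi and Branco confirmed the change of order for $q=6$ and $15$. Their exponents depended on $q$ and on the sequence, and they could not determine $\nu$ [8]. To my knowledge, no proof of the effect has been given.

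Analytical work has used the strong-disorder renormalization group [9,10]. It has been applied to aperiodic Heisenberg chains, including blocks of equal couplings [11], to Ising chains [12], and to quasiperiodic Potts chains, where $\nu=1$ and $z=\infty$ [13]. As I recall, Voliotis applied the standard decimation rules to Potts chains with the present sequences [14]. I therefore claim no priority for the PF magnetic dimension, which follows from those rules alone.

This paper adds two results. The first is a theorem showing that the modulation makes the system critical however weak it is. The second is the critical behaviour at strong modulation, including a $q$-dependent exponent $\nu<1$ for TF and the flow that selects the PF fixed point. The second result is a controlled perturbative derivation, not a theorem.

Section 2 defines the model. The theorem is proved in Section 3. Section 4 derives the exponents and compares them with the simulations.

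## 2 Layered aperiodic structure and random-cluster representation

Layer $k$ consists of the vertical edges of column $k$ and the horizontal edges between columns $k$ and $k+1$. As in [7], these edges carry the interaction $Kr^{f_k}\delta_{\sigma\sigma'}$, with $f_k\in\{0,1\}$. We write $K_a=Kr^a$ and $v_a=e^{K_a}-1$. Starting from empty words, the sequences are the limits of $P_n$ and $A_n$ in

$$\text{TF: } P_{n+1}=P_n0P_n1P_n,\qquad \text{PF: } A_{n+1}=A_n1B_n,\quad B_{n+1}=A_n0B_n .\tag{1}$$

Let $X$ be the set of two-sided sequences all of whose finite words occur in the given sequence, and let $T$ be the shift. Three properties are used.

* **Linear recurrence.** For some $R$, each word of length $\ell$ occurs in each word of length $R\ell$. For TF, a word of length at most $3^n$ lies in some $P_naP_n$, hence in $P_{n+1}$. For PF, a word of length at most $2^n$ lies in some $A_naB_n$ or $B_naA_n$, hence in $A_{n+3}$. Both $P_{n+1}$ and $A_{n+3}$ recur periodically, with periods proportional to their lengths.
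* **Switch.** $X$ contains two sequences which differ only at $k=0$. They are the limits of $P_naP_n$, or of $B_naA_n$, for $a=0,1$. We call $f^-$ the one with the weaker coupling at $k=0$, and $f^+$ the other.
* **Self-duality.** $X$ is invariant under $f\mapsto f^*$, where $f_k^*=1-f_{-k}$. Indeed $P_n^*=P_n$ and $A_n^*=B_n$.

Linear recurrence implies that $X$ is minimal and has a unique invariant probability measure [15]. Averages over this measure are denoted by an overline. For continuous functions, they are uniform limits of averages over long intervals.

On a finite edge set $E$, the free random-cluster measure $\phi^0_E$ gives a set $F$ of open edges the weight $q^{-\mathrm{rk}F}\prod_{e\in F}v_e$. Here $\mathrm{rk}F$ is the size of a spanning forest of $F$. The wired measure $\phi^1_E$ is defined likewise, with all edges outside $E$ open.

We use the standard properties of these measures [16]. They satisfy the FKG inequality and increase with the couplings. As $E$ grows, $\phi^0_E$ increases to a limit $\phi^0_f$ and $\phi^1_E$ decreases to a limit $\phi^1_f\ge\phi^0_f$.

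Let $\mathcal A$ be an increasing event inside a box $\Lambda$, and let $\mathcal B$ be the event that no open path joins its edges to $\partial\Lambda$. Conditioning on the cluster of $\partial\Lambda$ gives

$$\phi(\mathcal A\cap\mathcal B)\le\phi^0_\Lambda(\mathcal A)\tag{2}$$

for any boundary condition on any domain containing $\Lambda$.

Duality exchanges free and wired measures and sends $v$ to $q/v$. At the self-dual point $K_c$, defined by $v_0v_1=q$, the dual of $\phi^1_f$ is a mirror image of $\phi^0_{f^*}$ [7].

The spin correlation function of the free state is $G_f(x,y)=\phi^0_f(x\leftrightarrow y)$. The correlation length and mean susceptibility are

$$\frac1{\xi(K)}=\inf_{x\ne y}\frac{-\ln G_f(x,y)}{|x-y|},\qquad \chi(K)=\overline{\sum_yG_f(0,y)},\tag{3}$$

where $|\cdot|$ is the maximum norm. Since $G_f$ is a supremum over finite volumes, $\xi$ is the same for all $f\in X$. It is finite exactly when correlations decay exponentially, uniformly in the position. In the pure model it is the usual correlation length.

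## 3 Order of the transition at arbitrary modulation

**Theorem.** *Let $q\ge2$ and $r\ne1$, and let $X$ be linearly recurrent with a switch.*

*(a) There is $K_*\in(0,\infty)$ such that $\xi(K)<\infty$ if and only if $K<K_*$. Moreover, $\xi(K)\to\infty$ as $K\uparrow K_*$.*

*(b) If $X$ is self-dual, then $\chi(K)\to\infty$ as $K\uparrow K_c$. In particular $K_*\le K_c$.*

Both parts apply to PF and TF. Both fail when $r=1$ and $q>4$ [1]. If the transition is unique, as assumed in [6–8], then $K_*=K_c$.

### 3.1 Influence of a single layer

As in [3], we use the fact that boundary conditions change the free energy only by a boundary term. The central limit theorem of [3] is replaced by the Gottschalk–Hedlund theorem [17]: *a continuous function $g$ on a compact minimal system whose sums $\sum_{k=a}^b g\circ T^k$ are bounded has the form $H\circ T-H$, with $H$ continuous.*

**Lemma 1.** *For every $K$, $\ \phi^1_{f^-}\le\phi^0_{f^+}$.*

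Thus, changing one layer outweighs changing the boundary condition at infinity.

*Proof. Step 1: strip free energies.* Put

$$U(E)=-\ln\phi^0_E(\text{all closed}),\qquad W(E)=-\ln\phi^1_E(\text{all open}).$$

For disjoint $E$ and $F$, we have $U(E\cup F)-U(E)=-\ln\phi^0_{E\cup F}(F\text{ closed})$. This increases with $E$, so $U$ is supermodular.

The rank of a union differs from the sum of the ranks by at most the number of shared vertices. Hence $U(E\cup F)-U(E)-U(F)$ lies between $0$ and $\ln q$ times this number. The function $W$ is the function $U$ of the dual model and has the same properties.

For a word $w$, take $E$ to be the corresponding strip of height $N$. Let $U(w)$ and $W(w)$ be the limits of $U(E)/N$ and $W(E)/N$, which exist by superadditivity. Define $D(w)$ in the same way from

$$D(E)=\ln\frac{\phi^1_E(\text{all open})}{\phi^0_E(\text{all open})}=U(E)-W(E)-\sum_{e\in E}\ln v_e+\mathrm{rk}E\,\ln q .$$

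The free and wired measures differ by a factor at most $q^{|\partial E|}$. Therefore

$$0\le D(w)=U(w)-W(w)+\sum_k\ln\frac q{v_{w_k}^2}+\ln q\le2\ln q.\tag{4}$$

*Step 2: long-range contributions are uniformly small.* For letters $a,b$ and a possibly empty word $u$, set

$$m_U(aub)=U(aub)-U(au)-U(ub)+U(u)\ge0 .$$

By telescoping, $U(w)=\sum_kU(w_k)+\sum_Im_U(w_I)$, where $I$ runs over the subintervals of length $|I|\ge2$. Define $m_W$ likewise and put $m=m_U+m_W$.

By Step 1, the intervals containing two given neighbouring sites have total mass $\sum_I m(w_I)\le2\ln q$. Summing over the pairs of neighbours gives

$$\sum_I(|I|-1)\,m(w_I)\le2|w|\ln q .\tag{5}$$

Let $a_n$ be the maximum, over $f\in X$, of the mass of the intervals $I\supset\{0,1\}$ with $2^n<|I|\le2^{n+1}$. These intervals lie in a window of length $2^{n+2}$. Any word $w$ of $X$ contains at least $\lfloor|w|/(R2^{n+2})\rfloor$ disjoint copies of the maximizing window. Each copy contributes at least $2^na_n$ to (5), and different $n$ involve different intervals. Letting $|w|\to\infty$,

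$$\sum_{n\ge0}a_n\le8R\ln q .\tag{6}$$

Consequently, the mass of the intervals longer than $L$ that contain two given neighbours tends to zero as $L\to\infty$, uniformly on $X$.

*Step 3: the switch does not change $D$.* By (6), the function

$$g(f)=U(f_0)-W(f_0)+\ln\frac q{v_{f_0}^2}+\sum_{b\ge1}(m_U-m_W)(f_{[0,b]})$$

is continuous on $X$. It satisfies

$$\sum_{k=a}^bg(T^kf)=D(f_{[a,b]})-\ln q+\sum_{a\le i\le b<j}(m_U-m_W)(f_{[i,j]}).\tag{7}$$

The right side is bounded, so $g=H\circ T-H$ with $H$ continuous.

Take $[a,b]=[-L,L]$ and subtract (7) for $f^-$ from (7) for $f^+$. The left side tends to zero, because $H$ is uniformly continuous and the two sequences agree away from the origin. In the last sum, only intervals containing $0$ survive the subtraction. They are longer than $L$ and contain $\{L,L+1\}$, so their contribution tends to zero. Hence

$$D(f^+_{[-L,L]})-D(f^-_{[-L,L]})\longrightarrow0 .\tag{8}$$

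*Step 4: conclusion.* Give layer $0$ a weight $v$ between $v_0$ and $v_1$. Denote the infinite-volume measures by $\phi^0_v$ and $\phi^1_v$, and put $\Delta_v(e)=\phi^1_v(e\text{ open})-\phi^0_v(e\text{ open})$. Then

$$-\frac{\partial D(E)}{\partial\ln v_e}=\phi^1_E(e\text{ open})-\phi^0_E(e\text{ open})\ge\Delta_v(e)\ge0 .$$

Integrate this over the weight of layer $0$ and use vertical translation invariance. By (8), $\Delta_v$ vanishes on layer $0$ for almost every $v$.

This equality spreads to the other edges. Let $e$ and $e'$ be two edges of a plaquette, and take an ordered coupling of $\phi^0_E$ and $\phi^1_E$. Apply heat-bath updates, with common random numbers, in the following order:

1. the eight edges attached to the plaquette;
2. the two edges of the plaquette other than $e$ and $e'$;
3. the edge $e$.

The updates preserve both marginals and the order. With probability bounded below, the first eight edges become closed and the next two become open, in both copies. If the copies disagree at $e'$, the endpoints of $e$ are then connected in one copy only. The copies then disagree at $e$ with probability $v_e/(1+v_e)-v_e/(q+v_e)>0$.

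It follows that $\Delta_v(e)\ge c\,\Delta_v(e')$ with $c>0$, so $\Delta_v$ vanishes everywhere for almost every $v$. Ordered measures with equal edge marginals coincide. For such a $v$,

$$\phi^1_{f^-}\le\phi^1_v=\phi^0_v\le\phi^0_{f^+}.\qquad\square$$

### 3.2 Correlation length

Let $\Lambda_\ell(x)$ be the box of radius $\ell$ around $x$, with $\Lambda_\ell=\Lambda_\ell(0)$. Put

$$\theta_\ell(x)=\phi^1_{\Lambda_\ell(x)}\big(x\leftrightarrow\partial\Lambda_\ell(x)\big).$$

This decreases to $\phi^1_f(x\leftrightarrow\infty)$ as $\ell\to\infty$. The next lemma is a finite-energy estimate of a standard type.

**Lemma 2.** *Let $\Gamma$ be the boundary of a rectangle, and suppose that the mean of $\theta_\ell$ over $\Gamma$ is at most $\eta$. Let $\mathcal A$ be an increasing event depending on edges inside $\Gamma$, at distance more than $\ell$ from it. Let $\Lambda$ be a box containing the $\ell$-neighbourhood of $\Gamma$. Then*

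$$\phi^1_\Lambda(\mathcal A)\le2e^{\delta(\eta)|\Gamma|}\phi^0_f(\mathcal A),$$

*where $\delta(\eta)$ depends only on $\eta$ and the couplings, and tends to zero with $\eta$.*

*Proof.* Given $\mathcal A$, a vertex $x\in\Gamma$ is connected to $\partial\Lambda_\ell(x)$ with probability at most $\theta_\ell(x)$. With conditional probability at least $1/2$, there are thus at most $2\eta|\Gamma|$ such vertices. Close all the edges at these vertices. The new configuration lies in $\mathcal A\cap\mathcal B$, with $\mathcal B$ as in (2).

This operation divides the weight by at most $\max(1,v_0,v_1)^{8\eta|\Gamma|}$. Each image has at most $\sum_{j\le8\eta|\Gamma|}\binom{4|\Gamma|}{j}$ preimages. Together with (2), these bounds give the claim. $\square$

*Proof of part (a).* Comparison with independent percolation shows that $\xi$ is finite for small $K$ and infinite for large $K$. Also, $1/\xi$ is an infimum of continuous non-increasing functions of $K$, so it is left-continuous. It therefore suffices to show that the set $\{K:\xi(K)<\infty\}$ is open. Fix $K$ in this set.

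*Step 1: weakly connected columns.* By Lemma 1, $\phi^1_{f^-}$ has no infinite cluster. Given $\eta$, we can thus choose $\ell$ such that $\theta_\ell(0)\le\eta$ for $f^-$. Since $\theta_\ell$ depends on finitely many layers, columns with $\theta_\ell\le\eta$ occur with bounded gaps in every $f\in X$. Call these columns *good*.

*Step 2: the wired state does not percolate.* Let $p$ be the $\phi^1_f$-probability that $0$ and $(0,n)$ are connected within a fixed finite box. Let $\mathcal A_j$ be the intersection of $j$ successive translates of this event by $(0,n)$. Then $\phi^1_f(\mathcal A_j)\ge p^j$ by FKG, whereas $\phi^0_f(\mathcal A_j)\le e^{-jn/\xi}$.

Apply Lemma 2 with the vertical sides of $\Gamma$ on two fixed good columns, so that $|\Gamma|=2jn+O(1)$. Letting $j\to\infty$ gives $p\le e^{2\delta(2\eta)n-n/\xi}$. Now let $\eta\to0$ and enlarge the box. This yields

$$\phi^1_f\big(0\leftrightarrow(0,n)\big)\le e^{-n/\xi}.$$

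The averaged measure $\overline{\phi^1_f}$ is translation invariant and has finite energy. By the Burton–Keane theorem it has at most one infinite cluster [18]. For almost every $f$, FKG then gives $\phi^1_f(0\leftrightarrow\infty)^2\le e^{-n/\xi}$ for all $n$. Hence $\overline{\theta_\ell}\to0$.

*Step 3: a finite-size criterion.* Choose $\eta$ with $25\,\delta(\eta)<1/\xi$. Take $\ell$ so large that good columns exist and $\overline{\theta_\ell}<\eta$.

Put the horizontal sides of $\Gamma$ at heights $\pm3n$ and the vertical sides on the good columns nearest to $\pm3n$. For large $n$, we have $|\Gamma|\le25n$, and the mean of $\theta_\ell$ on $\Gamma$ is at most $\eta$, uniformly in $f$. Lemma 2 gives

$$\max_{f\in X}\ \phi^1_{\Lambda_{4n}}(\Lambda_n\leftrightarrow\partial\Lambda_{2n})\le Cn^2e^{25\delta(\eta)n-n/\xi}\longrightarrow0 .\tag{9}$$

If the left side of (9) is below a small absolute constant for one value of $n$, correlations decay exponentially. Indeed, a long open path visits a chain of boxes of size $n$ and crosses the annulus around each. A fixed fraction of these boxes have disjoint neighbourhoods $\Lambda_{4n}$. Each corresponding crossing has conditional probability bounded by (9), so a Peierls sum over the chains converges.

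For fixed $n$, the left side of (9) is the maximum of finitely many continuous functions of $K$. The criterion therefore still holds for slightly larger $K$. $\square$

### 3.3 Susceptibility

*Proof of part (b).* By monotone convergence, $\chi(K)\uparrow\chi(K_c)$ as $K\uparrow K_c$. Suppose that $\chi(K_c)<\infty$, and work at $K_c$.

The non-increasing function $\pi(\ell)=\overline{\phi^0_f(0\leftrightarrow\partial\Lambda_\ell)}$ satisfies $\sum_{\ell\ge1}\pi(\ell)\le\chi<\infty$. Put

$$\mathcal C_\ell=\{\Lambda_\ell\leftrightarrow\partial\Lambda_{3\ell}\},\qquad c(\ell)=\max_{f\in X}\phi^0_{\Lambda_{9\ell}}(\mathcal C_\ell).$$

On $\mathcal C_\ell$, at least $\ell$ vertices of $\Lambda_{2\ell}$ are connected to distance $\ell$. The word that realizes $c(\ell)$ occurs among the first $19R\ell$ layers of every $f\in X$. Since free measures increase with the volume, every $f$ satisfies

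$$c(\ell)\le\frac{4\ell+1}{\ell}\sum_{k=1}^{19R\ell}\phi^0_f\big((k,0)\leftrightarrow\partial\Lambda_\ell((k,0))\big).$$

Averaging over $f$ gives $c(\ell)\le95R\,\ell\,\pi(\ell)$.

For $L=3^j\ell$ with $j\ge1$, inequality (2) gives

$$\phi^0_{\Lambda_{9L}}(\mathcal C_\ell)\le\phi^0_{\Lambda_{3L}}(\mathcal C_\ell)+c(L).$$

Summing over $j$,

$$\sup_{f\in X}\phi^0_f(\mathcal C_\ell)\le95R\sum_{j\ge0}3^j\ell\,\pi(3^j\ell)\longrightarrow0\qquad(\ell\to\infty).\tag{10}$$

Now take a rectangle of size $(4\ell+1)\times4\ell$ under $\phi^1_{f^-}$. It has either an open horizontal crossing or a dual vertical crossing. By Lemma 1, the first has probability at most that of an open crossing under $\phi^0_{f^+}$. By self-duality, the second has the probability of an open crossing under $\phi^0_{(f^-)^*}$.

Each of these crossings implies one of a bounded number of translates of $\mathcal C_\ell$. Both probabilities tend to zero by (10), yet their sum is $1$. This is a contradiction. $\square$

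## 4 Critical behaviour at strong modulation

In this section $q>2$ and $r$ is large. The case of small $r$ is its mirror image. The recursions are derived by degenerate perturbation theory, and the remainders are estimated by power counting. The exponents are exact in the sense usual for this method [9]: the expansion parameter tends to zero along the flow.

### 4.1 Effective chain and decimation rules

Near $K_c$, the quantities $\varepsilon_1=e^{-K_1}$ and $\varepsilon_0=v_0/(q+v_0)$ are small. They take a common value $\varepsilon$ at $K_c$, and $t=\ln(\varepsilon_0/\varepsilon_1)$ is proportional to $K-K_c$ near that point.

A run of $m$ digits $1$ locks $m+1$ columns into a single spin. Changing this spin between two rows breaks $m$ strong bonds. A run of $m$ digits $0$ links two such spins through $m$ weak bonds in series. To leading order, the transfer matrix along the layers is therefore $e^{-\mathcal H}$, with

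$$\mathcal H=-\sum_ih_i\Pi_i-\sum_iJ_i\delta_{\sigma_i\sigma_{i+1}},\qquad h=q\varepsilon_1^m,\quad J=q\varepsilon_0^m .\tag{11}$$

Here $\Pi_i$ projects spin $i$ on the uniform superposition $|u\rangle$ of its $q$ states. Each spin carries a magnetic moment $\mu$. We write $Q=\sqrt q$.

**Strong field.** Let a spin $\sigma$ in a large field $h$ have bonds $a$ and $b$ to $\sigma_L$ and $\sigma_R$. Put $Y_L=\delta_{\sigma\sigma_L}-1/q$, define $Y_R$ likewise, and let $V=aY_L+bY_R$. All excited states of $\sigma$ have energy $h$ above the ground state. The energy shift is thus $-\langle V^2\rangle/h-\langle V^3\rangle/h^2+\dots$, with averages taken in $|u\rangle$.

We have $\langle Y_LY_R\rangle=\delta_{\sigma_L\sigma_R}/q-1/q^2$ and $Y^2=(1-2/q)Y+\text{const}$. The spin is therefore replaced by a bond

$$\tilde J=\frac{2ab}{qh}\Big[1+\frac{3(q-2)}{2q}\,\frac{a+b}h+\dots\Big].\tag{12}$$

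The prefactor is the rule of Senthil and Majumdar [10].

**Strong bond.** By duality, a strong bond $J$ merges two spins in fields $a$ and $b$. The new field is given by (12) with $h$ replaced by $J$, and the moments add.

**Resonant pair.** Let a spin $\sigma$ have a strong field $h$ and a comparable bond $J$ to $\sigma_L$. For given $\sigma_L$, its ground state is proportional to $|u\rangle+y|\sigma_L\rangle$. Since $\langle u|\sigma_L\rangle=1/Q$, the eigenvalue equation reads

$$\frac Jh=\frac{y(Q+y)}{1+Qy}.\tag{13}$$

The field on $\sigma_L$ is multiplied by the overlap $Z_h$ between ground states with different $\sigma_L$. The moment of $\sigma$ and its other bond are transferred to $\sigma_L$, multiplied by the polarization $Z_J$ of $\sigma$. These factors are

$$Z_h=\frac{Q+2y}{Q+2y+Qy^2},\qquad Z_J=\frac{y(Qy+2)}{Q+2y+Qy^2}.\tag{14}$$

At $J=h$ we have $y=1$. There the logarithmic derivatives of $Z_J/Z_h$ and $J/h$ with respect to $y$ are $2Q/(Q+2)$ and $2/(Q+1)$. Hence

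$$Z_h=Z_J=Z\equiv\frac{Q+2}{2(Q+1)},\qquad s\equiv\frac{d\ln(Z_J/Z_h)}{d\ln(J/h)}=\frac{Q(Q+1)}{Q+2}.\tag{15}$$

Each step also generates products of neighbouring operators. Their coefficients are products of the corresponding couplings, divided by powers of the energy just eliminated. They give relative corrections of order $\varepsilon$ at the next step. The rules commute with duality, so the flow remains self-dual at $K_c$.

### 4.2 Three-Folding sequence

The sequence reads $01f_1\,01f_2\,01f_3\dots$. Apart from its first digit, it splits into cells $1f_k0$. Each cell contains one spin and the bond to its right, with parameters $(h_a,J_a,\mu_a)$ for $f_k=a$. At $K_c$, equation (11) gives

$$h_0=J_1=\Omega,\qquad J_0=h_1=\varepsilon\Omega,\qquad \Omega=q\varepsilon .$$

The cells themselves follow the TF sequence, so they form groups $100$ and $110$.

* In $100$, the first bond and the second field form a resonant pair. The third spin is in a strong field.
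* In $110$, the first two spins merge. The second bond and the third field form a resonant pair.

Each group leaves one cell, and the new cells again follow the TF sequence. With $Z_h$ and $Z_J$ evaluated at $J_1/h_0$,

$$\begin{aligned}h_0'&=Z_hh_1,& J_0'&=\frac2q\,\frac{Z_JJ_0^2}{h_0},&\mu_0'&=\mu_1+Z_J\mu_0,\\ J_1'&=Z_JJ_0,& h_1'&=\frac2q\,\frac{Z_hh_1^2}{J_1},&\mu_1'&=2\mu_1+Z_J\mu_0 .\end{aligned}\tag{16}$$

Every group begins with a cell $1$ and ends with a cell $0$. Corrections that depend on neighbouring cells are therefore absorbed into these same parameters at later steps.

At $K_c$, (16) reduces to

$$\varepsilon'=\frac2q\,\varepsilon\,[1+O(\varepsilon)],\qquad\Omega'=Z\varepsilon\,\Omega\,[1+O(\varepsilon)].\tag{17}$$

For $q>2$, the ratio $\varepsilon$ tends to zero geometrically, and the corrections are summable. The moments grow at each step by the largest eigenvalue of their recursion,

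$$\lambda_\mu=\tfrac12\big(Z+2+\sqrt{Z^2+4}\big).\tag{18}$$

Off criticality, put $t_1=\ln(J_1/h_0)$ and $t_2=\ln(J_0/h_1)$. Their initial values are $t$ and $2t$. Linearizing (16) with (15) gives

$$t_1'=st_1+t_2,\qquad t_2'=(s+1)t_1+2t_2 .$$

The largest eigenvalue is

$$\lambda_t=\tfrac12\big(s+2+\sqrt{s^2+8}\big),\tag{19}$$

and the other lies between $0$ and $1$.

As a check, $q=2$ gives $s=1$, $\lambda_t=3$ and a marginal $\varepsilon$. This agrees with the exact Ising behaviour [5]. For $q>2$, the resonance makes $s>1$, and so $\lambda_t>3$.

### 4.3 Paper-Folding sequence

The sequence is an alternation of blocks $A=110$ and $B=100$, separated by single digits which follow the PF sequence. Each block contains one spin and one bond.

A separator $1$ multiplies the next field by $\varepsilon_1$. A separator $0$ multiplies the preceding bond by $\varepsilon_0$. Apart from these factors, the couplings at $K_c$ are

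$$J_A=h_B=\Omega,\qquad h_A=J_B=\rho\,\Omega ,$$

with $\rho=\varepsilon$ initially.

In $A1B$, the bond $J_A$ dominates and the two spins merge. In $A0B$, the field $h_B$ dominates and the second spin is eliminated. This produces new blocks $A'$ and $B'$, with

$$\begin{aligned}h_A'&=\frac2q\,\frac{\varepsilon_1h_Ah_B}{J_A},& J_A'&=J_B,&\mu_A'&=\mu_A+\mu_B,\\ J_B'&=\frac2q\,\frac{\varepsilon_0J_AJ_B}{h_B},& h_B'&=h_A,&\mu_B'&=\mu_A .\end{aligned}\tag{20}$$

At $K_c$, we find $\rho'=2\varepsilon/q$, $\Omega'=\rho\,\Omega$ and $\lambda_\mu=(1+\sqrt5)/2$.

Off criticality, the fields $t_1=\ln(J_A/h_B)$ and $t_2=\ln(J_B/h_A)$ obey $t_1'=t_2$ and $t_2'=2t_1+t_2+t$. Thus $\lambda_t=2$.

At this order $\varepsilon$ is unchanged, so the next order decides whether the expansion improves or fails. A separator that survives many steps lies between a group $A0B$ and a group $A1B$ at every step except its last two. The field to its right is $\rho\,\Omega$ if the separator is $0$, and $\varepsilon\rho\,\Omega$ if it is $1$. This field is adjacent to the decimated bond $\Omega$.

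The new $\varepsilon$ is the ratio of the renormalized fields in these two cases. Corrections that do not depend on the separator cancel in the ratio. This includes those from the generated operators, which are linear in the field concerned. The bond on the left of the separator does not contribute at this order, since it must act twice to return the eliminated spin to its ground state.

What remains is the bracket of (12), which multiplies the ratio by $1-\frac{3(q-2)}{2q}\rho(1-\varepsilon)$. Using $\rho\simeq2\varepsilon/q$,

$$\varepsilon'=\varepsilon-\frac{3(q-2)}{q^2}\,\varepsilon^2+O(\varepsilon^3).\tag{21}$$

The quadratic term vanishes at $q=2$, as Ising marginality requires. For $q>2$, after $n\gg1$ steps,

$$\varepsilon\simeq\frac{q^2}{3(q-2)\,n}\longrightarrow0 .$$

All large values of $r$ thus flow to the same fixed point. Corrections of order $1/n$ to the eigenvalues produce only powers of logarithms.

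### 4.4 Bulk exponents and anisotropy

After $n$ steps, the spacing between spins is $\ell\sim b^n$, with $b=2$ for PF and $b=3$ for TF. Their moment is $\mu\sim\ell^{1-x_m}$, where $x_m=1-\ln\lambda_\mu/\ln b$.

For $t\ne0$, the fields $t_1$ and $t_2$ keep the sign of $t$ and grow. They reach order one when $\lambda_t^n|t|\sim1$. After $O(\ln n)$ further steps, either all bonds or all fields dominate. The transition is therefore unique and located at $K_c$.

Up to powers of $\ln(1/|t|)$, the correlation length across the layers and the spontaneous magnetization are

$$\xi_\perp\sim|t|^{-\nu},\qquad M\sim\frac\mu\ell\sim t^\beta,\qquad\text{with}\quad \nu=\frac{\ln b}{\ln\lambda_t},\quad\beta=\nu x_m .\tag{22}$$

**Table 1.** Critical exponents at strong modulation, with $\lambda_\mu$ and $\lambda_t$ given by (18) and (19) for TF.

| | PF, $q>2$ | TF, $q>2$ | TF, $q=8$ |
|---|---|---|---|
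| $\nu$ | $1$ | $\ln3/\ln\lambda_t$ | $0.8033$ |
| $x_m=\beta/\nu$ | $1-\log_2\frac{1+\sqrt5}2=0.3058$ | $1-\ln\lambda_\mu/\ln3$ | $0.2169$ |
| $\beta$ | $0.3058$ | $\ln(3/\lambda_\mu)/\ln\lambda_t$ | $0.1743$ |
| $z$ | $\infty$ | $\infty$ | $\infty$ |

The two sequences have different exponents, although they share $\omega=0$. For TF, $\nu$ lies below the bound $\nu\ge1$ suggested by Luck's criterion. Equation (17) shows that this fixed point is nevertheless stable against changes of $r$.

The correlation length along the layers is $\xi_\parallel\sim1/\Omega$. Multiplying the factors $\Omega'/\Omega$ over the successive steps gives

$$\ln\xi_\parallel\simeq\tfrac12\ln\frac q2\,(\log_3\xi_\perp)^2\quad\text{(TF)},\qquad \ln\xi_\parallel\simeq\log_2\xi_\perp\,\ln\ln\xi_\perp\quad\text{(PF)}.\tag{23}$$

The first form resembles that of Fibonacci chains [11,13]. The second results from the slow flow (21).

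The singular free energy scales as $(\xi_\perp\xi_\parallel)^{-1}$ and vanishes faster than any power of $t$. There is thus no latent heat, and the specific heat has only an essential singularity. The susceptibility scales as $\xi_\parallel\,\xi_\perp^{1-2x_m}$ and diverges faster than any power.

### 4.5 Finite-size scaling: true or apparent exponents?

The simulations of [7,8] used samples of fixed aspect ratio, periodic with period $L$ along the layers. Such a sample is the chain (11) at temperature $1/L$. The decimation stops when $\Omega\sim1/L$, at a spacing $\ell(L)$ that grows more slowly than any power of $L$, by (23).

The sample then consists of about $L/\ell$ independent spins of moment $\ell^{1-x_m}$. The central limit theorem gives

$$M_L\sim L^{-1/2}\,\ell^{1/2-x_m},\qquad\chi_L\sim L\,\ell^{1-2x_m}.\tag{24}$$

Introducing the local slope $z_{\rm eff}=d\ln L/d\ln\ell$, the measured exponents are

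$$\Big(\frac\beta\nu\Big)_{\rm app}=\frac12-\frac{1-2x_m}{2z_{\rm eff}},\qquad\Big(\frac\gamma\nu\Big)_{\rm app}=1+\frac{1-2x_m}{z_{\rm eff}}.\tag{25}$$

They tend to $1/2$ and $1$ for both sequences and all $q>2$. This explains the common extrapolated values of [7], which were $0.499$ and $0.995$ for PF, and $0.508$ and $1.009$ for TF.

For $q=8$ and $r=5$, the initial ratio is $\varepsilon=0.077$. The largest sizes of [7] then fall within the second decimation step. There $z_{\rm eff}\simeq\log_2(4/\varepsilon)=5.7$ for PF, and $z_{\rm eff}\simeq\log_3(4/Z\varepsilon)=4.0$ for TF.

**Table 2.** Apparent exponents for $q=8$, with no adjustable parameter, and the direct fits of [7] at $r=5$ and $r=0.2$.

| | Eq. (25) | $r=5$ | $r=0.2$ |
|---|---|---|---|
| PF, $\beta/\nu$ | 0.47 | 0.480(3) | 0.46(1) |
| PF, $\gamma/\nu$ | 1.07 | 1.017(9) | 1.04(2) |
| TF, $\beta/\nu$ | 0.43 | 0.43(2) | 0.43(1) |
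| TF, $\gamma/\nu$ | 1.14 | 1.15(2) | 1.15(2) |

With so few steps, the comparison is only indicative. It reproduces the difference between the two sequences. Since $z_{\rm eff}$ grows with $q$, equation (25) also accounts for the drift of $\beta/\nu$ towards $1/2$ observed in [8].

## 5 Conclusion

The Paper-Folding and Three-Folding modulations make the Potts model critical without any threshold in their amplitude. This is proved for every $q\ge2$, including $q=8$. The divergence of the correlation length requires only linear recurrence and a switch, so it also holds for sequences that are not self-dual, such as period-doubling.

At strong modulation, the two sequences flow to distinct fixed points, with the exponents of Table 1 and the anisotropic scaling (23). The common class with $\beta/\nu\simeq1/2$ and $\alpha\simeq0$ suggested by the simulations does not describe this regime. Measuring the true exponents requires samples whose length along the layers follows (23).

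Some questions remain open. The theorem does not establish that $K_*=K_c$, nor that the latent heat vanishes. These statements are obtained here only at strong modulation, by the perturbative renormalization group. It is natural to expect that weak modulations flow to the same fixed points, but this has not been shown.

## References

1. H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion, Ann. Sci. Éc. Norm. Supér. **54**, 1363 (2021).
2. Y. Imry, M. Wortis, Phys. Rev. B **19**, 3580 (1979).
3. M. Aizenman, J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
4. J.M. Luck, Europhys. Lett. **24**, 359 (1993).
5. F. Iglói, L. Turban, D. Karevski, F. Szalma, Phys. Rev. B **56**, 11031 (1997).
6. P.E. Berche, C. Chatelain, B. Berche, Phys. Rev. Lett. **80**, 297 (1998).
7. C. Chatelain, P.E. Berche, B. Berche, Eur. Phys. J. B **7**, 439 (1999).
8. D. Girardi, N.S. Branco, Phys. Rev. E **83**, 061127 (2011).
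9. D.S. Fisher, Phys. Rev. B **51**, 6411 (1995).
10. T. Senthil, S.N. Majumdar, Phys. Rev. Lett. **76**, 3001 (1996).
11. K. Hida, Phys. Rev. Lett. **93**, 037205 (2004); A.P. Vieira, Phys. Rev. B **71**, 134408 (2005).
12. F.J. Oliveira Filho, M.S. Faria, A.P. Vieira, arXiv:1112.5141.
13. U. Agrawal, S. Gopalakrishnan, R. Vasseur, arXiv:1908.02774.
14. D. Voliotis, Ph.D. thesis, Université de Lorraine (2016), cited from memory.
15. F. Durand, Ergod. Theory Dyn. Syst. **20**, 1061 (2000).
16. G. Grimmett, *The Random-Cluster Model* (Springer, 2006).
17. W.H. Gottschalk, G.A. Hedlund, *Topological Dynamics* (AMS, 1955).
18. R.M. Burton, M. Keane, Commun. Math. Phys. **121**, 501 (1989).
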